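\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\vev}[1]{\langle #1 \rangle}
\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf All composite branch-point twist fields in the Ising model:\\[2mm] expectation values and exact short-distance expansions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

We determine the vacuum expectation value of every composite branch-point twist field $\no{\mathcal{O}\T}$ of the $n$-copy Ising field theory, for all $n$. We obtain the massive OPE $\E(r)\T(0)$ in closed form. The failure of the known expansion at odd $n$ is traced to a resonance of fermion modes, which we resolve. We then consider $\vev{\sigma(r)\T(0)}$, with the spin field on a single copy, to which arbitrarily many particles contribute. We sum its form factor series and prove, for every real $n\geq1$, an exact short-distance expansion which converges at all distances. For odd $n$ it is an explicit sum over partitions into distinct parts.
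\end{titlepage}

\section{Introduction}

R\'enyi entropies of a two-dimensional QFT are correlation functions of the branch-point twist field $\T$, which permutes $n$ copies of the theory cyclically \cite{Kn,CC,CCD}. Bringing a local field $\mathcal O$ to the branch point produces a composite twist field $\no{\mathcal O\T}$ of conformal dimension $\Delta_\T+\Delta_{\mathcal O}/n$ \cite{CDL}. In a massive theory the vacuum expectation values (VEVs) of these fields are the non-perturbative input of short-distance expansions.

For the Ising model Levi \cite{Levi} found the VEVs of the family $\no{\de^{2\alpha}\E\T}$, where $\E$ is the energy field, and gave corrections to their structure constants up to order $(mr)^6$. Beyond the leading term that analysis holds only for even $n$, and odd $n$ was left as an open problem. Later work has concentrated on the composite with the order or disorder field, which enters symmetry resolved entanglement. Horv\'ath and Calabrese \cite{HC} found its form factors, and obtained its VEV by assuming that the factorisation into $U(1)$ twist fields survives off criticality. Its two-point function was written as a large-distance cumulant expansion in \cite{CM}.

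We go beyond these works in three ways.
\begin{itemize}
\item We give the VEV of $\no{\mathcal O\T}$ for \emph{every} field $\mathcal O$ of the model and every $n$: equations (\ref{allvev}), (\ref{gren}) and (\ref{vevsigma}).
\item We sum the OPE $\E(r)\T(0)$ to all orders in $mr$, for both parities of $n$: equations (\ref{ope}), (\ref{Cnu}) and (\ref{CT}). This settles the odd case and corrects the coefficients of \cite{Levi}.
\item We obtain the complete short-distance expansion of $\vev{\sigma(r)\T(0)}$, where $\sigma$ is the spin field of one copy: equations (\ref{main}), (\ref{series}) and (\ref{odd}).
\end{itemize}
The last result is the hardest, and we know of no earlier computation of this expansion. The form factor series does not truncate, as it does for $\E$. Moreover $\sigma$ changes the sign of the fermion on one copy only, which does not commute with cyclic permutations. The usual diagonalisation in replica space \cite{CFH} therefore does not reduce the problem to two-point functions of Painlev\'e type, whose connection constants and expansions were studied in \cite{Tracy,GIL}.

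Our methods have the following sources. The radial quantisation is that of \cite{FZ}, taken to fractional modes. Related formulae for descendants of $U(1)$ twist fields and of sine-Gordon exponentials are in \cite{DS,JMS}. The determinant identity of Section \ref{spin} is of the type of \cite{BO}; analogues for Bessel operators were developed in \cite{BE,Gor}. The link between Macdonald functions and truncated Hankel transforms, with their Gaussian determinants, was studied by Burnol \cite{Bur}.

Section \ref{model} fixes the notation and recalls the form factors, which we take as input. Section \ref{energy} constructs the composite fields and treats the energy field. Section \ref{spin} treats the spin field, and Section \ref{concl} contains our conclusions. Two appendices supply the Bessel sums and the operator identities.

\section{The Ising model and its form factors}
\label{model}

We work in the ordered phase, with $m>0$, $z=re^{i\vartheta}$ and
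\begin{equation}
S=\frac1{2\pi}\int d^2x\,\big(\psi\bar\de\psi-\bar\psi\de\bar\psi-m\psi\bar\psi\big),\qquad
\bar\de\psi=\frac m2\bar\psi,\qquad \de\bar\psi=\frac m2\psi .
\label{dirac}
\end{equation}
A factor $i$ has been absorbed in $\bar\psi$, so that $\psi(z)\psi(0)\sim1/z$ and $\bar\psi(z)\bar\psi(0)\sim-1/\bar z$. The field $\E=\psi\bar\psi$ has the CFT normalisation. Throughout,
\[
t=\frac{mr}2,\qquad \digamma=\Gamma'/\Gamma,\qquad h(x)=\digamma(1+x)+\gamma,\qquad
\lambda(\nu)=\frac{\Gamma(\half-\nu)}{\Gamma(\half+\nu)},
\]
where $\gamma$ is Euler's constant. Note that $|\lambda|=1$ on the imaginary axis and that
\begin{equation}
\lambda(\nu+1)=-\lambda(\nu)/(\nu+\half)^2 .
\label{rec}
\end{equation}

With $\theta_{ij}=\theta_i-\theta_j$, the non-vanishing form factors of $\E-\vev\E$ and $\sigma$ are \cite{YZ}
\begin{equation}
F_2^{\E}=2\pi i m\sinh\frac{\theta_{12}}2,\qquad
F_{2N}^{\sigma}=\vev\sigma\Pf\Big[i\tanh\frac{\theta_{ij}}2\Big].
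\end{equation}
Both fields act on the first copy, so we need the form factors of $\T$ only for particles on that copy. They are $\vev\T\Pf[i\kappa(\theta_{ij})]$ \cite{CCD,CD}, with
\begin{equation}
\kappa(\theta)=\frac{2\cos\frac\pi{2n}\,\sinh\frac\theta{2n}}{n\,(\cosh\frac\theta n-\cos\frac\pi n)}
=\int_{-\infty}^\infty d\omega\,\hat\kappa(\omega)\sin\omega\theta,\qquad
\hat\kappa(\omega)=\frac{\sinh(n-1)\pi\omega}{\cosh n\pi\omega}.
\label{kappa}
\end{equation}
Inserting a complete set of states gives the two functions studied below:
\begin{align}
\mathcal E(r)&\equiv\frac{\vev{\E(r)\T(0)}}{\vev\T}-\vev\E
=\frac m{2\pi}\int_{-\infty}^\infty d\theta\,\kappa(\theta)\sinh\frac\theta2\,K_0\Big(2mr\cosh\frac\theta2\Big),
\label{Edef}\\
\mathcal G(r)&\equiv\frac{\vev{\sigma(r)\T(0)}}{\vev\sigma\vev\T}
=\sum_{N\ge0}\frac1{(2N)!}\int\prod_{i=1}^{2N}\frac{d\theta_i}{2\pi}e^{-mr\cosh\theta_i}\,
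\Pf\Big[\tanh\frac{\theta_{ij}}2\Big]\Pf\big[\kappa(\theta_{ij})\big].
\label{Gdef}
\end{align}
The integral considered in \cite{Levi} is $-n/2\pi$ times (\ref{Edef}).

\section{Composite twist fields and the OPE with the energy field}
\label{energy}

In this section $n$ is a positive integer. Around a branch point the $n$ fermions form one spinor $\Psi=(\psi,\bar\psi)$ on a cone of angle $2\pi n$. Equations (\ref{dirac}) are solved by
\begin{equation}
u_\nu=c_\nu\begin{pmatrix}e^{i(\nu-\frac12)\vartheta}I_{\nu-\frac12}(mr)\\ e^{i(\nu+\frac12)\vartheta}I_{\nu+\frac12}(mr)\end{pmatrix},\qquad
v_\nu=\frac m{c_\nu}\begin{pmatrix}-e^{i(\nu-\frac12)\vartheta}K_{\nu-\frac12}(mr)\\ e^{i(\nu+\frac12)\vartheta}K_{\nu+\frac12}(mr)\end{pmatrix},
\end{equation}
where $c_\nu=\Gamma(\nu+\half)(2/m)^{\nu-1/2}$. Exchanging the two components and reversing $\vartheta$ gives further solutions $\bar u_\nu$, $\bar v_\nu$. The function $u_\nu$ is entire in $m$ and equals $(z^{\nu-1/2},0)$ at $m=0$, while $v_\nu$ decays at infinity. From $I_{-\mu}-I_\mu=\frac2\pi\sin\pi\mu\,K_\mu$ we get
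\begin{equation}
\bar u_{-\nu}=v_\nu+g(\nu)u_\nu,\qquad u_{-\nu}=\bar v_\nu+g(\nu)\bar u_\nu,\qquad
g(\nu)=\Big(\frac m2\Big)^{2\nu}\lambda(\nu).
\label{conn}
\end{equation}
Half-integer $\nu$ is postponed to Section \ref{logs}. We expand
\begin{equation}
\Psi=\frac1{\sqrt n}\sum_k\big(\psi_{-k}\,u_{k/n}+\bar\psi_{-k}\,\bar u_{k/n}\big),
\label{modes}
\end{equation}
with $k\in\mathbb Z+\half$ around $\T$, and $k\in\mathbb Z$ around $\no{\sigma\T}$ and its disorder partner $\no{\mu\T}$. At $m=0$ the coefficients are the usual CFT modes in the coordinate $w=z^{1/n}$.

For two solutions of (\ref{dirac}), with components labelled by superscripts, set
\[
(u,v)=\frac1{2\pi i n}\oint\big(u^1v^1dz+u^2v^2d\bar z\big),
\]
where the contour goes once around the cone. The integrand is a closed form. The angular integral and the Bessel Wronskians give $(u_\nu,u_{\nu'})=-(\bar u_\nu,\bar u_{\nu'})=\delta_{\nu+\nu',0}$ and $(u_\nu,\bar u_{\nu'})=0$. Hence $\psi_k=\sqrt n\,(u_{k/n},\Psi)$ and $\bar\psi_k=-\sqrt n\,(\bar u_{k/n},\Psi)$. The poles of the fermion OPE imply $\{(u,\Psi),(v,\Psi)\}=(u,v)/n$, so that
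\begin{equation}
\{\psi_k,\psi_l\}=-\{\bar\psi_k,\bar\psi_l\}=\delta_{k+l,0},\qquad\{\psi_k,\bar\psi_l\}=0 .
\label{car}
\end{equation}

Let $\Omega$ be one of $\T$, $\no{\sigma\T}$, $\no{\mu\T}$. It has the lowest dimension in its sector, so the modes with $k>0$ annihilate it. Any field $\mathcal O$ of the Ising CFT is a polynomial in negative modes acting on $\mathbb I$, $\sigma$ or $\mu$. We define $\no{\mathcal O\T}$ as the same polynomial acting on the corresponding $\Omega$. This fixes the freedom to add lower fields multiplied by powers of $m$. For the fields of \cite{Levi} it reproduces the choice made there by continuity in $n$.

\subsection{Computation of $\vev{\no{\mathcal O\T}}$}

For any field $X$ at the origin we have $\vev{(v_\nu,\Psi)X}=\vev{(\bar v_\nu,\Psi)X}=0$, because the contour can be moved to infinity. By (\ref{conn}) this means that, for $k>0$,
\begin{equation}
\vev{\psi_{-k}X}=-g(k/n)\vev{\bar\psi_kX},\qquad \vev{\bar\psi_{-k}X}=-g(k/n)\vev{\psi_kX}.
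\label{ward}
\end{equation}
Apply (\ref{ward}) to any mode of a monomial, after moving it to the left, and use (\ref{car}) to bring the resulting positive mode to $\Omega$. The VEV vanishes unless $\psi_{-k}$ and $\bar\psi_{-k}$ always occur together, and each such pair gives a factor $g(k/n)$. For distinct $k_i>0$ we conclude that
\begin{equation}
\boxed{\ \Big\langle\prod_{i=1}^N\big(\psi_{-k_i}\bar\psi_{-k_i}\big)\,\Omega\Big\rangle=\vev\Omega\prod_{i=1}^Ng(k_i/n)\ }
\label{allvev}
\end{equation}
and all unpaired monomials have zero VEV. Here $\vev\T$ is known \cite{CCD}, $\vev{\no{\mu\T}}=0$ by fermion parity, and $\vev{\no{\sigma\T}}$ is derived in Section \ref{spin}.

The VEV formula of \cite{Levi} is the case $\Omega=\T$, $N=1$, $k=\alpha+\half$, multiplied by the normalisation factor $-n(2\alpha)!/2\pi$. The first field outside that family comes from $T\bar T=\frac14\psi_{-3/2}\bar\psi_{-3/2}\psi_{-1/2}\bar\psi_{-1/2}\mathbb I$, and has $\vev{\no{T\bar T\,\T}}=\frac14g(\frac1{2n})g(\frac3{2n})\vev\T$.

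\subsection{Logarithms and the parity of $n$}
\label{logs}

The functions $g(\nu)$, $u_{-\nu}$ and $\bar u_{-\nu}$ have poles at $\nu=j+\half$, $j=0,1,\dots$. There the pair $\psi_{-k}\bar\psi_{-k}$ has the dimension of $m^{2j+1}$ and mixes with it. The resonance condition is $k=n(j+\half)$. It is met in the sector of $\T$ exactly when $n$ is odd, and in the sector of $\no{\sigma\T}$ exactly when $n$ is even. This explains the dependence on parity observed in \cite{Levi}.

The solutions $u_\nu,\bar u_\nu,v_\nu,\bar v_\nu$ are finite for all $\nu>0$. If $g(\nu)$ is replaced by any other number in (\ref{conn}), the resulting $u_{-\nu},\bar u_{-\nu}$ have the same pairings, because $(u_\nu,\bar v_\nu)=-(\bar u_\nu,v_\nu)=1$. So we put $\nu=j+\half+\delta$, choose a length $\ell$, add
\[
\frac{(-1)^j}{j!^2}\Big(\frac m2\Big)^{2j+1}\frac{\ell^{-2\delta}}{\delta}
\]
to $g(\nu)$, and let $\delta\to0$. The added term is polynomial in $m$, so the mode functions stay analytic in $m$, as OPE coefficients must \cite{Z}. The limit is
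\begin{equation}
g(j+\half)\equiv\frac{2(-1)^{j+1}}{j!^2}\Big(\frac m2\Big)^{2j+1}\Big[\log\frac{m\ell}2+\gamma-h(j)\Big].
\label{gren}
\end{equation}
With this definition (\ref{car}), (\ref{ward}) and (\ref{allvev}) hold for every $n$. We use the same $\ell$ to fix the additive ambiguity of $\E$, so that $\vev\E=g(\half)=-m(\log\frac{m\ell}2+\gamma)$.

\subsection{The structure functions to all orders}

Let $\psi^-,\bar\psi^-$ be the components of the part of (\ref{modes}) containing negative modes. Normal ordering changes a bilinear by a number, so $\E\,\T=\mathcal C^\T\T+\psi^-\bar\psi^-\T$ exactly. Displaying the terms with non-zero VEV,
\begin{equation}
\E(r)\T(0)=\mathcal C^\T(r)\,\T+\sum_{k=\frac12,\frac32,\dots}\mathcal C_{k/n}(r)\,\psi_{-k}\bar\psi_{-k}\T+\text{unpaired bilinears}.
\label{ope}
\end{equation}
From (\ref{modes}), $\mathcal C_\nu=c_\nu^2D_\nu/n$, where $D_\nu=I_{\nu-1/2}(mr)^2-I_{\nu+1/2}(mr)^2$. The series (\ref{Dser}) then gives
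\begin{equation}
\mathcal C_\nu(r)=\frac{r^{2\nu-1}}n\sum_{p\ge0}\frac{(\nu)_p\,(mr)^{2p}}{p!\,(\nu+\half)_p(2\nu+1)_p}
=\frac{r^{2\nu-1}}n\,{}_1F_2\big(\nu;\nu+\half,2\nu+1;m^2r^2\big).
\label{Cnu}
\end{equation}

To find $\mathcal C^\T$ we expand (\ref{Edef}) directly, which also tests the construction above. Insert (\ref{kappa}) and use $K_\mu(x)^2=\int_0^\infty d\theta\,K_0(2x\cosh\frac\theta2)\cosh\mu\theta$. Then write $K_\mu$ in terms of $I_{\pm\mu}$, set $\nu=i\omega$ and use the symmetry $\nu\to-\nu$. This yields
\begin{equation}
\mathcal E=\frac m\pi\int_{-\infty}^\infty d\omega\,\hat\kappa(\omega)\im K_{\frac12+i\omega}(mr)^2
=\frac{m\pi}{4i}\int_{-i\infty}^{i\infty}d\nu\,q(\nu)\,(D_\nu+2Y_\nu),
\label{MB}
\end{equation}
where
\[
q(\nu)=\frac{\tan n\pi\nu-\tan\pi\nu}{\cos\pi\nu},\qquad Y_\nu=I_{\frac12+\nu}(mr)\,I_{-\frac12-\nu}(mr).
\]
The $Y_\nu$ term is evaluated in (\ref{Yint}). In the $D_\nu$ term we shift the contour to $\re\nu=N\in\mathbb N$. The ${}_1F_2$ in (\ref{Cnu}) is bounded for $\re\nu\ge0$, so $|qD_\nu|\le C|\tan n\pi\nu-\tan\pi\nu|\,|\lambda(\nu)|\,t^{2N}$ on this line. By (\ref{rec}) the shifted integral tends to zero as $N\to\infty$, for every $t$.

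A simple pole at $\nu=k/n$ contributes $\mathcal C_\nu g(\nu)$, in agreement with (\ref{allvev}) and (\ref{ope}). At $\nu=j+\half+\delta$ the function $q$ is even in $\delta$, and
\[
q=\frac{(-1)^{j+1}\rho_n}{\pi^2\delta^2}+O(1),\qquad
\rho_n=\begin{cases}1&n\text{ even},\\ 1-\frac1n&n\text{ odd}.\end{cases}
\]
These double poles contribute $\frac m2\rho_n\sum_j(-1)^j\de_\nu D_\nu|_{j+1/2}$, which is summed in (\ref{Dsum}). Altogether, for all $r>0$,
\begin{equation}
\begin{split}
\mathcal E(r)={}&{\sum_k}'\,\mathcal C_{k/n}(r)\,g(k/n)+m\rho_n\big[\log t+\gamma+\Sigma(t)\big]+m\log n\\
&+m\sum_{j\ge0}(-1)^jD_{j+\frac12}\big[h(j)-h(nj+\tfrac{n-1}2)\big],\qquad
\Sigma(t)=\sum_{N\ge1}\frac{(2N)!\,t^{2N}}{2N\,N!^4},
\end{split}
\label{Eexact}
\end{equation}
where the prime omits resonant $k$. For odd $n$ the resonant fields in (\ref{ope}) contribute
$\mathcal C_{j+1/2}\,g(j+\half)=-\frac mn(-1)^jD_{j+1/2}[\log\frac{m\ell}2+\gamma-h(j)]$. We subtract these terms from (\ref{Eexact}), add $\vev\E$, and use $\sum_j(-1)^jD_{j+1/2}=1$. For both parities the result is
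\begin{equation}
\frac{\mathcal C^\T(r)}m=\rho_n\Big[\log\frac r\ell+\Sigma(t)\Big]+\log n+\sum_{j\ge0}(-1)^jD_{j+\frac12}\big[\rho_nh(j)-h(nj+\tfrac{n-1}2)\big].
\label{CT}
\end{equation}
All terms in $\log m$ have cancelled and $\mathcal C^\T$ is entire in $m$. This checks the logarithms in (\ref{gren}).

Two points differ from \cite{Levi}. First, (\ref{Eexact}) contains a single logarithm: the terms $(mr)^{2\alpha}\log mr$ with $\alpha\geq1$ that appear there sum to zero. Second, for $k=\alpha+\half$ the relative $(mr)^2$ coefficient in (\ref{Cnu}) is
\[
\frac n{n+1+2\alpha}-\frac{n^2}{(n+1+2\alpha)^2},
\]
whereas in \cite{Levi} the second term carries a ratio of tangents in place of the factor $-1$. The discrepancy arises in Appendix A of that paper. The Taylor coefficients of $(1-u^n)(1-u)/(1-2u\cos\frac\pi n+u^2)$ of order $\alpha\ge n$ should read $2\cos\frac{(1+2\alpha)\pi}{2n}/\cos\frac\pi{2n}$. With this value the method used there gives our coefficient.

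\section{The correlation function with the spin field}
\label{spin}

Now let $n\ge1$ be real. The derivation starts from (\ref{Gdef}) and does not rely on Section \ref{energy}.

\subsection{Summation of the form factor series}

Put $\eta_x(\theta)=\exp(-2e^x\cosh\theta)$, and let a prime denote $\de_\theta$. The identity $\tanh\frac{\theta_{12}}2=\frac{\sinh\theta_1-\sinh\theta_2}{\cosh\theta_1+\cosh\theta_2}$ gives
\[
e^{-mr(\cosh\theta_1+\cosh\theta_2)}\tanh\frac{\theta_{12}}2=\int_{\log t}^\infty dx\,\big[\eta_x(\theta_1)\eta_x'(\theta_2)-\eta_x'(\theta_1)\eta_x(\theta_2)\big].
\]
By de Bruijn's formula \cite{dB}, the first Pfaffian in (\ref{Gdef}) times the exponentials equals $\frac1{N!}\int d^Nx\,\det[\varphi_a(\theta_i)]$, with $\varphi_{2a-1}=\eta_{x_a}$ and $\varphi_{2a}=\eta'_{x_a}$. All integrals converge absolutely. Expanding the determinant and using the antisymmetry of the second Pfaffian, the $N$-th term of (\ref{Gdef}) becomes
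\[
\frac1{N!}\int d^Nx\,\Pf\Big[\iint\frac{d\theta\,d\theta'}{4\pi^2}\varphi_a(\theta)\kappa(\theta-\theta')\varphi_b(\theta')\Big].
\]
Since $\kappa$ is odd, the entries with two $\eta$'s or two $\eta'$'s vanish. The Pfaffian is therefore $\det[\mathcal K(x_a,x_b)]$, where, after an integration by parts,
\begin{equation}
\mathcal K(x,y)=\iint\frac{d\theta\,d\theta'}{4\pi^2}\eta_x(\theta)\kappa'(\theta-\theta')\eta_y(\theta')
=\frac2{\pi^2}\int_0^\infty d\omega\,\omega\,\hat\kappa(\omega)K_{i\omega}(2e^x)K_{i\omega}(2e^y).
\end{equation}
So $\mathcal G$ is the Fredholm determinant of $1+\mathcal K$ on $(\log t,\infty)$.

The Kontorovich--Lebedev transform \cite{Yak} is unitary and diagonalises $L=-\de_x^2+4e^{2x}$ on $L^2(\mathbb R)$. For bounded $f$ the kernel of $f(\sqrt L)$ is
\begin{equation}
\frac2{\pi^2}\int_0^\infty d\omega\,f(\omega)\,\omega\sinh\pi\omega\,K_{i\omega}(2e^x)K_{i\omega}(2e^y).
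\label{KL}
\end{equation}
We have $1+\hat\kappa/\sinh\pi\omega=\tanh n\pi\omega/\tanh\pi\omega$. Let $P$ and $Q$ project on $x<\log t$ and $x>\log t$. Then
\begin{equation}
\mathcal G=\det(Qe^BQ),\qquad B=b(\sqrt L),\qquad b(\omega)=\log\frac{\tanh n\pi\omega}{\tanh\pi\omega}\ge0,
\label{GQ}
\end{equation}
with the determinant taken on the range of $Q$. The positive operator $QBQ$ is trace class, since $b=O(e^{-2\pi|\omega|})$ and $|K_{i\omega}|\le K_0$. Expanding $\log\tanh$ in exponentials gives the Fourier transform
\begin{equation}
\hat b(y)=\int\frac{d\omega}{2\pi}\,b(\omega)e^{i\omega y}=\frac{\tau_1-\tau_n}{2y},\qquad\tau_n=\tanh\frac y{4n},\qquad\hat b(0)=\frac{n-1}{8n}.
\label{bhat}
\end{equation}

\subsection{From large to short distances}

Formula (\ref{GQ}) is adapted to large $t$. Identity (\ref{jacobi}) moves it to the complementary half-line:
\begin{equation}
\mathcal G=e^{\tr QBQ}\det\big(Pe^{-B}P\,e^{PBP}\big).
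\label{GP}
\end{equation}
From here on operators act on the range of $P$. For a bounded function $f$ on the line $\nu=i\omega$, let $f(\de)$ be the Fourier multiplier $e^{\nu x}\mapsto fe^{\nu x}$, and let $J$ be the reflection $x\to-x$. Define the Wiener--Hopf and Hankel operators
\[
W[f]=Pf(\de)P,\qquad H[f]=Pf(\de)JP .
\]
Their kernels are $\int\frac{d\omega}{2\pi}fe^{i\omega(x-y)}$ and $\int\frac{d\omega}{2\pi}fe^{i\omega(x+y)}$. We also need $V=1+A$, where $A$ has the kernel
\begin{equation}
A(x,y)=e^{x+y}\sum_{k\ge0}\frac{[e^x(e^x-e^y)]^k}{k!\,(k+1)!}\quad\text{for }y<x,
\label{volt}
\end{equation}
and zero otherwise. It is a Hilbert--Schmidt Volterra operator, so $V$ is invertible.

Term by term integration gives $Ve^{\nu x}=\Gamma(1+\nu)I_\nu(2e^x)$, and hence
\[
2K_\nu(2e^x)=V\big[\Gamma(-\nu)e^{\nu x}+\Gamma(\nu)e^{-\nu x}\big],\qquad\nu=i\omega .
\]
Substitute this in (\ref{KL}) and use $|\Gamma(i\omega)|^2=\pi/(\omega\sinh\pi\omega)$. For even $f$ we obtain
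\begin{equation}
Pf(\sqrt L)P=V\big(W[f]+H[fR_1]\big)V^*,\qquad R_1(\nu)=\frac{\Gamma(-\nu)}{\Gamma(\nu)}.
\label{transm}
\end{equation}
This follows from Fubini's theorem when $f$ has compact support, and extends to bounded $f$ by strong limits. Write $H_1=H[R_1]$ and $M=1+H_1$. The case $f=1$ reads $VMV^*=1$, so $V^*=M^{-1}V^{-1}$.

Next we factorise the symbol of $e^{-B}$. By the reflection formula for $\Gamma$,
\begin{equation}
e^{-b}=\frac{\tan\pi\nu}{\tan n\pi\nu}=a(\nu)a(-\nu),\qquad
a(\nu)=\frac{\Gamma(\half+\nu)\Gamma(1+n\nu)}{\sqrt n\,\Gamma(1+\nu)\Gamma(\half+n\nu)}.
\end{equation}
In $\re\nu\ge0$ the function $a$ is analytic, has no zeros and tends to $1$ at infinity. Liouville's theorem then gives $\log a(\nu)=-\int_0^\infty dy\,\hat b(y)e^{-\nu y}$. In particular $a(\de)$ is lower triangular, that is $Pa(\de)=Pa(\de)P$. Together with $Ja(-\de)=a(\de)J$, this implies
\[
W[e^{-b}]+H[e^{-b}R_1]=W[a]\,(1+H_n)\,W[a]^*,\qquad H_n=H[R_n],
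\]
where
\begin{equation}
R_n(\nu)=R_1(\nu)\frac{a(-\nu)}{a(\nu)}=-n\nu\cot(\pi n\nu)\,\lambda(\nu)\,\frac{\Gamma(\half+n\nu)^2}{\Gamma(1+n\nu)^2}.
\label{Rn}
\end{equation}

By Stirling's formula and (\ref{rec}), $R_n$ is bounded in the region $\re\nu\ge0$, $|\im\nu|\ge1$, and decays there faster than any exponential of $\re\nu$. Between smooth test functions of compact support we may therefore bend the contour in the kernel of $H_n$:
\begin{equation}
H_n(x,y)=\int_{\mathsf C}\frac{d\nu}{2\pi i}\,R_n(\nu)\,e^{\nu x}e^{\nu y}.
\label{Hn}
\end{equation}
Here $\mathsf C$ lies in $\re\nu>0$ and runs from $+\infty-i$ to $+\infty+i$, clockwise around all positive poles. This integral of rank-one operators converges in trace norm, so $H_n$ is trace class, also for $n=1$. So is $H[bR_1]$, whose kernel is the restriction of a Schwartz function on $\mathbb R^2$.

Applying (\ref{transm}) to $f=e^{-b}$ and $f=b$ now gives
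\[
Pe^{-B}P=V\,W[a](1+H_n)W[a]^*M^{-1}\,V^{-1},\qquad PBP=V\,(W[b]+Z)\,V^{-1},
\]
where $Z=(H[bR_1]-W[b]H_1)M^{-1}$ is trace class. We insert these in (\ref{GP}). Factors of the form $1+$ trace class can be taken out of the determinant, and $\det(e^{-W[b]}e^{W[b]+Z})=e^{\tr Z}$. Thus
\begin{equation}
\mathcal G=\frac{\det(1+H_n)}{\det M}\;\det\big(W[a]W[a]^*e^{W[b]}\big)\;e^{\Lambda},\qquad\Lambda=\tr QBQ+\tr Z .
\label{three}
\end{equation}
In Appendix \ref{B} we show that
\begin{gather}
\det M=e^{-t^2/2},\qquad
\det\big(W[a]W[a]^*e^{W[b]}\big)=\exp\frac12\int_0^\infty dy\,y\,\hat b(y)^2,
\label{twodets}\\
\Lambda=\int_{\log t}^\infty dx\,B(x,x)+\int_{-\infty}^{\log t}dx\,\big[B(x,x)-\hat b(0)\big],
\label{Lam}
\end{gather}
with absolutely convergent integrals.

\subsection{Computation of $\vev{\no{\sigma\T}}$}

By (\ref{Lam}), as $\epsilon\to0^+$,
\[
\int_{\mathbb R}dx\,e^{2\epsilon x}B(x,x)=\hat b(0)\frac{t^{2\epsilon}}{2\epsilon}+\Lambda+o(1).
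\]
On the other hand $\int dx\,e^{2\epsilon x}K_{i\omega}(2e^x)^2=\Gamma(\epsilon)^2|\Gamma(\epsilon+i\omega)|^2/8\Gamma(2\epsilon)$. By (\ref{KL}) the left side is therefore
\[
\frac{\Gamma(\epsilon)^2}{4\Gamma(2\epsilon)}\int\frac{d\omega}{2\pi}\,\frac{\omega^2\,b(\omega)}{\omega^2+\epsilon^2}\,
\frac{|\Gamma(1+\epsilon+i\omega)|^2}{|\Gamma(1+i\omega)|^2}
=\frac{\hat b(0)}{2\epsilon}-\frac{b(0)}4+\int\frac{d\omega}{2\pi}\,b(\omega)\re\digamma(1+i\omega)+o(1).
\]
Using $b(0)=\log n$ and Gauss's integral for $\digamma$, we find
\begin{equation}
\Lambda=-\hat b(0)\log t-\frac14\log n+\int_0^\infty dy\,\Big[\frac{\hat b(0)e^{-y}}y-\frac{\hat b(y)}{e^y-1}\Big].
\end{equation}
To combine this with (\ref{twodets}), use (\ref{bhat}) and $\tanh\frac y4-\coth\frac y2=-1/\sinh\frac y2$:
\[
\frac y2\,\hat b^2-\frac{\hat b}{e^y-1}=\frac{\tau_n-\tau_1}{4y\sinh\frac y2}+\frac{\tau_1-\tau_n}{4y}-\frac{\tau_1^2-\tau_n^2}{8y}.
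\]
The last two terms are Frullani integrals and contribute $(\frac14-\frac18)\log n$. Inserting everything in (\ref{three}), we have proved that for all real $n\ge1$ and all $r>0$
\begin{equation}
\boxed{\ \frac{\vev{\sigma(r)\T(0)}}{\vev\sigma\vev\T}=\frac{\mathcal A_n}{n^{1/8}}\Big(\frac{mr}2\Big)^{-\frac{n-1}{8n}}e^{m^2r^2/8}\,\det(1+H_n)\ }
\label{main}
\end{equation}
with
\begin{equation}
\log\mathcal A_n=\int_0^\infty\frac{dy}y\Big[\frac{\tanh\frac y{4n}-\tanh\frac y4}{4\sinh\frac y2}+\frac{n-1}{8n}e^{-y}\Big].
\label{An}
\end{equation}

By (\ref{Hn}), $\det(1+H_n)\to1$ as $r\to0$. The power of $r$ in (\ref{main}) is then the one predicted by CFT, where the map $w=z^{1/n}$ gives $\sigma(r)\T(0)\sim(nr^{1-1/n})^{-1/8}\,\no{\sigma\T}$. Comparing coefficients,
\begin{equation}
\vev{\no{\sigma\T}}=\mathcal A_n\Big(\frac m2\Big)^{-\frac{n-1}{8n}}\vev\sigma\vev\T .
\label{vevsigma}
\end{equation}
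For odd $n$ this can be written with the Barnes function, which satisfies
\[
-\log\big[G(1+\alpha)G(1-\alpha)\big]=\int_0^\infty\frac{ds}s\Big[\frac{\sinh^2\alpha s}{\sinh^2s}-\alpha^2e^{-2s}\Big].
\]
A geometric sum gives $\mathcal A_n=\prod_{j=1}^{n-1}[G(1+\frac j{2n})G(1-\frac j{2n})]^{(-1)^j}$. This agrees with the value found in \cite{HC} for the dual field, and derives it from the form factors without the factorisation assumption.

\subsection{The complete short-distance expansion}

On the range of $P$ we have $\int dx\,e^{(\nu+\nu')x}=t^{\nu+\nu'}/(\nu+\nu')$. The Fredholm expansion of (\ref{Hn}) and the Cauchy determinant then give
\begin{equation}
\det(1+H_n)=\sum_{N\ge0}\frac1{N!}\int_{\mathsf C^N}\prod_{i=1}^N\frac{d\nu_i}{2\pi i}\frac{R_n(\nu_i)\,t^{2\nu_i}}{2\nu_i}\prod_{i<j}\Big(\frac{\nu_i-\nu_j}{\nu_i+\nu_j}\Big)^2 .
\label{series}
\end{equation}
The series converges for every $t$, because $H_n$ is trace class. The coefficient of each power of $t$ is a finite sum of residues at the points $\nu=k/n$, $k=1,2,\dots$, and $\nu=j+\half$.

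For odd $n$ the poles at $j+\half$ are cancelled by zeros of the cotangent in (\ref{Rn}), and the remaining poles are simple. Taking residues,
\begin{equation}
\begin{split}
\vev{\sigma(r)\T(0)}={}&\frac{\vev{\no{\sigma\T}}\,e^{m^2r^2/8}}{(nr^{1-1/n})^{1/8}}\\
&\times\sum_{N\ge0}\ \sum_{1\le k_1<\dots<k_N}\ \prod_{i=1}^N\binom{2k_i}{k_i}^{2}\frac{g(k_i/n)\,r^{2k_i/n}}{2^{4k_i+1}}\prod_{i<j}\Big(\frac{k_i-k_j}{k_i+k_j}\Big)^2 .
\end{split}
\label{odd}
\end{equation}
The last product is at most $1$, so by (\ref{rec}) the sum converges absolutely for all $r$.

The products of $g$'s in (\ref{odd}) are precisely the VEVs (\ref{allvev}) in the spin sector, although they were reached by a different route. The first coefficient is easily checked. In CFT $\sigma(w)$ contains the term $w\bar wL_{-1}\bar L_{-1}\sigma=\frac18r^{2/n}\psi_{-1}\bar\psi_{-1}\sigma$. By (\ref{allvev}) this predicts the relative correction $\frac18g(1/n)r^{2/n}$, which is the term $N=1$, $k_1=1$.

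For even $n$ the poles at $j+\half$ are double, and (\ref{series}) contains logarithms, as Section \ref{logs} predicts. For example
\[
\det(1+H_2)=1-\frac t4\Big(\log\frac t{16}+\gamma+2\Big)+O(t^2).
\]

\section{Conclusions}
\label{concl}

The VEV of any composite twist field of the Ising model follows from a product of the factors $g(k/n)$, one for each pair of fermion modes. When $k/n$ is a half-integer the factor becomes logarithmic in $m$. This happens for odd $n$ in the energy and identity families, and for even $n$ in the spin family. For both primary fields $\E$ and $\sigma$ we have turned the form factor representation of the correlation function with $\T$ into a short-distance expansion that converges at every distance. By duality, the results for $\sigma$ apply to $\mu$ in the disordered phase.

Some questions remain. For the spin field we have found the vacuum correlation function, but not the separate structure functions of its OPE, which would require matrix elements with particles. It would be useful to know whether the determinant in (\ref{main}) obeys a differential equation for integer $n$. Finally, our derivations use the Pfaffian form of the form factors, and the extension to interacting integrable models is open.

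\appendix
\section{Sums and integrals of Bessel functions}
\label{A}

The standard series $I_\mu(2t)^2=\sum_p\binom{2\mu+2p}{p}t^{2\mu+2p}/\Gamma(\mu+p+1)^2$ gives
\begin{equation}
D_\nu=\sum_{p\ge0}\frac{t^{2\nu-1+2p}}{\Gamma(\nu+p+\half)^2}\left[\binom{2\nu+2p-1}p-\binom{2\nu+2p-1}{p-1}\right].
\label{Dser}
\end{equation}
The bracket equals $(2\nu)_{2p}/[p!\,(2\nu+1)_p]$, and $(2\nu)_{2p}=4^p(\nu)_p(\nu+\half)_p$. This proves (\ref{Cnu}).

Now put $\nu=j+\half+\delta$ and collect the terms with $j+p=N$. Using $\sum_{p\le N}(-1)^{N-p}\binom xp=\binom{x-1}N$, we find
\[
\sum_{j\ge0}(-1)^jD_{j+\frac12+\delta}=\frac{t^{2\delta}}{\Gamma(1+\delta)^2}+\sum_{N\ge1}\frac{2\delta}N\binom{2N+2\delta-1}{N-1}\frac{t^{2N+2\delta}}{\Gamma(N+1+\delta)^2}.
\]
The value and the derivative at $\delta=0$ are
\begin{equation}
\sum_{j\ge0}(-1)^jD_{j+\frac12}=1,\qquad\frac12\sum_{j\ge0}(-1)^j\de_\nu D_\nu\big|_{j+\frac12}=\log t+\gamma+\Sigma(t).
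\label{Dsum}
\end{equation}

For the $Y_\nu$ term we use the sum rule \cite{New}
\[
\frac{\pi Y_\nu}{\cos\pi\nu}=\sum_{j\in\mathbb Z}\frac{(-1)^jI_j(mr)^2}{\nu+\half-j}.
\]
Only its odd part in $\nu$ contributes to (\ref{MB}), and this is $\sum_{j\ge0}(-1)^jD_{j+1/2}\,\nu/[\nu^2-(j+\half)^2]$. The representation $\digamma(s+\half)=\log s+2\int_0^\infty\frac{\omega\,d\omega}{(\omega^2+s^2)(e^{2\pi\omega}+1)}$ implies
\[
\int_0^\infty d\omega\,\frac{\omega\,(\tanh n\pi\omega-\tanh\pi\omega)}{\omega^2+s^2}=\log n+\digamma(s+\half)-\digamma(ns+\half).
\]
Taking $s=j+\half$ and summing the absolutely convergent series,
\begin{equation}
\frac{m\pi}{2i}\int_{-i\infty}^{i\infty}d\nu\,q(\nu)Y_\nu=m\log n+m\sum_{j\ge0}(-1)^jD_{j+\frac12}\big[h(j)-h(nj+\tfrac{n-1}2)\big].
\label{Yint}
\end{equation}

\section{Operator determinants and traces}
\label{B}

General facts about trace ideals used here can be found in \cite{Simon}.

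\paragraph{Complementary projections.} Let $B\ge0$ be bounded, with $QBQ$ trace class. We show that
\begin{equation}
\det(Qe^{sB}Q)=e^{s\tr QBQ}\det\big(Pe^{-sB}P\,e^{sPBP}\big),\qquad s\in\mathbb R .
\label{jacobi}
\end{equation}
Since $B^{1/2}Q$ is Hilbert--Schmidt, so are the off-diagonal blocks of $B$ and $e^{\pm sB}$. The operator in the right-hand determinant has the trace class derivative $-Pe^{-sB}Q\cdot QBP\,e^{sPBP}$, so that determinant exists. The logarithmic derivatives of the two sides are
\[
\tr QBQ+\tr\big[Pe^{sB}Q\,(Qe^{sB}Q)^{-1}\,QBP\big],\qquad
\tr QBQ-\tr\big[(Pe^{-sB}P)^{-1}\,Pe^{-sB}Q\,QBP\big].
\]
They are equal because $Pe^{-sB}(P+Q)e^{sB}Q=0$. Both sides of (\ref{jacobi}) equal $1$ at $s=0$.

\paragraph{The determinant of $M$.} We have $M^{-1}=V^*V=1+A+A^*+A^*A$, so $A+A^*$ is trace class. The regularised determinant $\det_2$ equals $1$ on $V$ and $V^*$, since $A$ is Volterra. Its product rule gives $\det_2(V^*V)=e^{-\tr A^*A}$, and hence $\det(V^*V)=e^{\tr(A+A^*)}$. The kernel of $A+A^*$ is continuous, with diagonal $e^{2x}$. Its trace is $t^2/2$.

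\paragraph{The Wiener--Hopf factor.} If $X,Y$ are bounded and $[X,Y]$ is trace class, then $e^Xe^Ye^{-X-Y}-1$ is trace class and $\det(e^Xe^Ye^{-X-Y})=\exp\frac12\tr[X,Y]$ \cite{Ehr}. Take $X=W[\log a]$ and $Y=X^*$. Triangularity gives $e^X=W[a]$, and $X+X^*=-W[b]$. It also gives $[X,X^*]=U^*U$ with $U=Q\log a(\de)P$. The kernel of $U$ is $-\hat b(x-y)$ for $y<\log t<x$, so $\tr U^*U=\int_0^\infty y\,\hat b(y)^2dy$. This completes the proof of (\ref{twodets}).

\paragraph{The trace of $Z$.} Since $A$ commutes with $V^{-1}$,
\[
PBP-W[b]=VZV^{-1}+A\,(W[b]V^{-1})-(W[b]V^{-1})\,A .
\]
By (\ref{volt}) the operators $Ae^{-x/2}$ and $e^{-x/2}A$ are Hilbert--Schmidt. So are $e^{x/2}W[b]$ and $W[b]e^{x/2}$. Hence $AW[b]$ and $W[b]A$ are trace class, and so are the last two terms above. Their traces cancel by Lidskii's theorem. It follows that $PBP-W[b]$ is trace class, with trace $\tr Z$. Its kernel is continuous with diagonal $B(x,x)-\hat b(0)$, which proves (\ref{Lam}).

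\end{document}
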